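\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Suppressors Have a Price: The Optimal Approximation Ratio\\
of Subset Selection for Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well one can approximate the best $R^2$ value of a linear
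regression on $k$ variables, given that the smallest $2k$-sparse eigenvalue of
the correlation matrix is at least $\gamma$. The best known guarantee under a
cardinality constraint has been the $1-e^{-\gamma}$ of Das and Kempe (2011).
Under a matroid constraint, the best known guarantee is of order
$\gamma^2\log(1/\gamma)$ for small $\gamma$. We show that under both
constraints the approximation threshold is
\[
\rho_1(\gamma)=\gamma-\frac{\gamma^2(1-\gamma)}{\bigl(1+\sqrt{1-\gamma^2}\bigr)^2},
\]
which exceeds $1-e^{-\gamma}$ for every $\gamma\in(0,1)$. A randomized
polynomial-time algorithm attains $\rho_1(\gamma)-\epsilon$ for every matroid.
Under the randomized Exponential Time Hypothesis, no such algorithm attains
$\rho_1(\gamma)+\epsilon$, even for a cardinality constraint. We also obtain the
exact threshold when the eigenvalue bound holds at sparsity $(L+1)k$, for every
integer $L\ge1$. In our bounds, $1-\gamma$ plays a role resembling that of the
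supermodular curvature of Bai and Bilmes.
\end{abstract}

\section{Introduction}

\emph{Forward regression} builds a linear model one variable at a time, always
adding the variable that improves the fit the most. It is the standard response
to the NP-hardness of choosing the best $k$ variables~\cite{natarajan}. Its
analysis would be routine if the quality of fit were submodular, but variables
can be complementary. A \emph{suppressor} may be uncorrelated with the target
and still be valuable, because it cancels noise in another variable. Das and
Kempe~\cite{daskempe} showed that the sparse eigenvalues of the correlation
matrix limit this effect, and they introduced the submodularity ratio to prove
it.

Let $V=\{1,\dots,n\}$ index the variables, and let $C$ be their correlation
matrix, which is positive semidefinite with unit diagonal. We allow $d\ge1$
targets. The vector $b_i\in\R^d$ lists the covariances of variable $i$ with the
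targets, so each of the $d$ columns of $b$ lies in the range of $C$. For
$x,y\in(\R^d)^V$ we write $\ip xy=\sum_i x_i\cdot y_i$,
$\|x\|^2=\sum_i|x_i|^2$ and $(Cx)_i=\sum_jC_{ij}x_j$. We write $x_S$ for $x$ with
the coordinates outside $S$ set to zero. Nothing is lost by taking $d=1$ on a
first reading. Given a matroid $\mathcal M=(V,\mathcal I)$ of rank $k$, we study
\begin{equation}\label{eq:problem}
\text{Problem 1.}\qquad \max_{S\in\mathcal I}f(S),\qquad
f(S):=\max_{\supp x\subseteq S}\ell(x),\qquad
\ell(x):=2\ip bx-\ip x{Cx}.
\end{equation}
For one target of unit variance, $f(S)$ is the squared multiple correlation
$R^2$. The uniform matroid gives the cardinality constraint $|S|\le k$. We denote
the optimal value by $\OPT$. The $s$-sparse eigenvalue $\lmin(C,s)$ is the least
eigenvalue of a principal submatrix of $C$ of order at most $s$. In particular,
$\lmin(C,\infty)=\lmin(C)$.

Suppose that $\lmin(C,2k)\ge\gamma$. Under a cardinality constraint, forward
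regression achieves the ratio $1-e^{-\gamma}$~\cite{daskempe}. Under a matroid
constraint, a sequence of works has obtained
$\gamma^2/(1+\gamma)^2$~\cite{cfk}, then $\gamma^2/(1+\gamma^2)$ with further
gains for large $\gamma$~\cite{tw}, and most recently
$1-(\gamma/(2-\gamma))^{\gamma^2/(2(1-\gamma))}-\epsilon$~\cite{fu}. None of
these reaches $1-e^{-\gamma}$. To our knowledge, two questions have remained
open. Can $1-e^{-\gamma}$, or any ratio linear in $\gamma$, be attained for
regression under a matroid constraint? And is $1-e^{-\gamma}$ the best possible
ratio under a cardinality constraint?

We answer both questions by finding the exact threshold. For $\gamma\in(0,1)$
and $L\in\{1,2,\dots\}\cup\{\infty\}$, with $1/\infty=0$, put
\begin{equation}\label{eq:params}
\kappa=1-\gamma,\qquad \mu=1+\sqrt{\kappa(1+\gamma/L)},\qquad
\sigma=\frac\gamma\mu,\qquad
\rho_L(\gamma)=\gamma-\frac{\kappa\sigma^2}{L}.
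\end{equation}
If $\lmin(C,(L+1)k)\ge\gamma$, then the ratio $\rho_L(\gamma)-\epsilon$ is
attainable for every matroid (Theorem~\ref{thm:main}). Under the randomized
Exponential Time Hypothesis (rETH), the ratio $\rho_L(\gamma)+\epsilon$ is not
attainable even for a cardinality constraint (Theorem~\ref{thm:hard}). The case
$L=1$ is the setting of Das and Kempe, and it is summarized in
Table~\ref{tab:results}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
 & previous bound & our bound & our hardness\\\hline
cardinality constraint & $1-e^{-\gamma}$ \cite{daskempe}
 & $\rho_1(\gamma)-\epsilon$ & $\rho_1(\gamma)+\epsilon$\\\hline
matroid constraint
 & $1-\bigl(\frac{\gamma}{2-\gamma}\bigr)^{\gamma^2/(2(1-\gamma))}-\epsilon$ \cite{fu}
 & $\rho_1(\gamma)-\epsilon$ & $\rho_1(\gamma)+\epsilon$\\\hline
\end{tabular}
\caption{Approximability of Problem 1 when $\lmin(C,2k)\ge\gamma$. The hardness
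assumes rETH.}
\label{tab:results}
\end{table}

\subsection{Applications}

\paragraph{Feature Selection with Quotas}
Measurements may exclude one another, as do the configurations of a single
sensor. They may also have to be spread over times or locations~\cite{tw}. Such
requirements are matroid constraints. Our results show that they do not lower the
worst-case approximation ratio at all.

\paragraph{Column Subset Selection}
Let $A$ be a matrix with unit columns and let $Z$ be a target matrix. With
$C=A^\top A$ and $b=A^\top Z$, the value $f(S)$ is the squared Frobenius norm of
the projection of $Z$ onto the span of the columns in $S$. This is the
generalized column subset selection objective of~\cite{altschuler}. Our guarantee
applies to it without selecting any extra columns.

\subsection{Approach, and Related Studies}

Bai and Bilmes~\cite{bb} maximize the sum of a submodular and a supermodular
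function. Their key idea is that complementarity is tolerable once a single
number, the supermodular curvature $\kappa^g$, bounds it against a modular
function. One may then replace the complementary part by a modular surrogate,
maximize greedily, and repeat. For a purely supermodular objective under a
cardinality constraint they obtain $1-\kappa^g$. They prove this tight by hiding
a set of complementary elements in an otherwise symmetric function.

Regression has the same additive structure. If we fix coefficients $u$, then
\begin{equation}\label{eq:bp}
\ell(u_S)=\sum_{i\in S}\bigl(2b_i\cdot u_i-|u_i|^2\bigr)
-\sum_{i,j\in S,\ i\ne j}C_{ij}\,u_i\cdot u_j .
\end{equation}
The pairs with $C_{ij}u_i\cdot u_j>0$ form a submodular function of $S$, and the
remaining pairs form a supermodular one. The theorems of~\cite{bb} do not apply,
because a suppressor has no value alone and so forces $\kappa^g=1$. However,
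$\kappa=1-\gamma$ bounds the net contribution of all pairs together, and we show
that this weaker kind of curvature suffices. We use it to split a modular term
off the quadratic form, and we run a Frank--Wolfe method on mixtures of bases.
Our hard instances also hide a set of complementary variables. Since $C$ is given
explicitly, the set must be hidden computationally, not behind an oracle.

\paragraph{Submodularity ratio}
The bounds of~\cite{daskempe,cfk,fu} hold for all monotone functions with
submodularity ratio $\gamma$, and those of~\cite{tw} use one more parameter of
this kind. For general functions given by a value oracle, $1-e^{-\gamma}$ cannot
be improved~\cite{harshaw}, and the plain greedy algorithm has no constant
guarantee under a matroid~\cite{wf}. Our algorithm therefore has to use more
than weak submodularity.

\paragraph{Condition numbers}
Other guarantees involve the largest sparse eigenvalue as well as the
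smallest~\cite{daskempe}. The largest one can be of order $k$ while $\gamma$ is
constant, and we make no assumption about it. Lin, Mirrokni and
Woodruff~\cite{lmw} show, under a small-set expansion hypothesis, that the number
of extra variables needed to match the optimum cannot scale as a sublinear power
of the condition number.

\paragraph{Perspective relaxations}
Splitting a diagonal off a quadratic form and relaxing it is a known technique in
integer programming~\cite{fg}. For sparse ridge regression, such relaxations have
been rounded with bicriteria or instance-dependent guarantees on the
loss~\cite{pwe,xd,yili}. In our setting the remainder $C-\gamma I$ may be
indefinite, so the relaxation is not convex. We compute a stationary point by
Frank--Wolfe steps~\cite{fw}. We analyze it with Maurey's sampling argument, in
the spirit of Oliveira's transfer principle~\cite{oliveira}.

\paragraph{Rounding in matroids}
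Our rounding first makes moves in the style of pipage rounding~\cite{as}. It then
samples from a maximum-entropy distribution~\cite{sv}. The covariance bound and
the sampler that we need come from the theory of log-concave
polynomials~\cite{aov,alov}.

\paragraph{Hardness of sparse eigenvalues}
Restricted isometry constants are known to be hard to
approximate~\cite{nw,weed}. We need an arbitrarily large gap, together with a
guarantee that the hidden set is the only bad sparse direction. Our reduction
uses signed assignments, an idea of Dinur, Kindler, Raz and Safra~\cite{dkrs},
and a row--column agreement argument of the kind used in low-degree
testing~\cite{arorasudan}.

\paragraph{Discussion}
Our bounds are stated in terms of eigenvalues. On a particular instance the
submodularity ratio can be much larger than $\lmin(C,2k)$, and the earlier bounds
may then say more. We do not determine the threshold for sparsity levels below
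$2k$. We have also made no attempt to optimize the running time.

\section{Approximation Algorithms for Subset Selection}

Fix $\gamma$ and $L$, and let $P=C-\gamma I$. Every diagonal entry of $P$ equals
$\kappa$. We delete the loops of $\mathcal M$ and assume $b\neq0$. Since
$f(\{i\})=|b_i|^2$, we then have $\|b\|^2\le n\,\OPT$. Running time counts
arithmetic operations and calls to an independence oracle. For $z\in\R^V$ we
write $z\circ u$ for the vector $(z_iu_i)_{i\in V}$.

\begin{algorithm}[h]
\caption{\textsc{MixGrad}, with accuracy $\delta\in(0,1)$ and step
$\eta=\delta\kappa^2/(50n^3)$}
\label{alg:mix}
\begin{algorithmic}[1]
\STATE Let $\mathcal D$ be the point mass on $(B_0,0)$, where $B_0$ is any base.
\LOOP
\STATE With $(B,y)\sim\mathcal D$, set $x\gets\E y$, $\bar\nu\gets\E\|y\|^2$ and
$g\gets b-Px$.
\STATE Greedily find a base $B'$ maximizing $\sum_{i\in B'}|g_i|^2$, and set
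$y'\gets g_{B'}/\mu$.
\STATE $G\gets2\ip g{y'-x}-\mu(\|y'\|^2-\bar\nu)$.
\STATE If $G\le\delta\|b\|^2$, return $z=\E\one_B$ and $u_i=\E[y_i\mid i\in B]$
(with $u_i=0$ if $z_i=0$).
\STATE $\mathcal D\gets(1-\eta)\mathcal D+\eta\cdot(\text{point mass on }(B',y'))$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\paragraph{\textsc{MixGrad} (Alg.~\ref{alg:mix})}
The algorithm keeps a distribution over pairs $(B,y)$, where $B$ is a base and
$\supp y\subseteq B$. It increases the potential
\[
J=2\ip bx-\ip x{Px}-\mu\bar\nu .
\]
Linearizing the middle term leaves a modular maximization problem, which the
greedy algorithm solves exactly.

\begin{algorithm}[h]
\caption{\textsc{FaceRound}, with input $(z,u)$ and scale $\tau\in[0,2]$}
\label{alg:round}
\begin{algorithmic}[1]
\STATE Set $Q_{ij}\gets P_{ij}\,u_i\cdot u_j$ for all $i,j\in V$.
\WHILE{the smallest face of the base polytope containing $z$ has a direction $e$
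with $e^\top Qe<0$}
\STATE Intersect the line $z+\R e$ with that face, and move $z$ to the endpoint
with the larger $\Psi$.
\ENDWHILE
\STATE Find $\theta\in\R^V$ such that the distribution
$\pi_\theta(B)\propto\exp(\sum_{i\in B}\theta_i)$ on the bases in the final face
has marginals close to $z$.
\STATE Return a sample from $\pi_\theta$.
\end{algorithmic}
\end{algorithm}

\paragraph{\textsc{FaceRound} (Alg.~\ref{alg:round})}
The coefficients $u$ now stay fixed, and the rounding is guided by
\begin{equation}\label{eq:psi}
\Psi(z)=2\tau\ip b{z\circ u}
-\tau^2\Bigl(z^\top Qz+\bigl(1+\tfrac\kappa k\bigr)\sum_iz_i|u_i|^2\Bigr).
\end{equation}
The loop removes the directions in which $Q$ is negative. After that, the
covariance of $\pi_\theta$ can be charged to the diagonal of $Q$.

\section{Analysis of Approximation Algorithms for Subset Selection}

Throughout this section, $s=(L+1)k$ and $\lmin(C,s)\ge\gamma$.
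From~\eqref{eq:params} we have $1\le\mu\le2$ and
$\mu^2-2\mu+\gamma=\gamma\kappa/L$. Dividing by $\mu$, and then multiplying by
$\sigma$, gives
\begin{equation}\label{eq:ident}
\mu-\frac{\sigma\kappa}{L}=2-\sigma,\qquad
\rho_L(\gamma)=\sigma(2-\sigma),\qquad
(1-\sigma)^2=\kappa\Bigl(1+\frac{\sigma^2}{L}\Bigr).
\end{equation}

\subsection{Spectral Curvature}

\begin{definition}
The \emph{spectral curvature} of $C$ at sparsity $s$ is the maximum of
$-\sum_{i\ne j}C_{ij}\,u_i\cdot u_j$ over all $u$ with $\|u\|=1$ and
$|\supp u|\le s$. It equals $1-\lmin(C,s)$.
\end{definition}

Our assumption says that the spectral curvature is at most $\kappa$. In other
words, on sets of size at most $s$, the pair terms in~\eqref{eq:bp} add at most
the modular amount $\kappa\sum_{i\in S}|u_i|^2$. Equivalently, $\ip y{Py}\ge0$
for every $s$-sparse $y$. Mixtures of bases are not sparse, so we need a version
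of this inequality for dense vectors.

\begin{lemma}\label{lem:transfer}
Let $z\in\R^V_{\ge0}$ have sum $r>0$, and let $x=z\circ u$ and
$\nu=\sum_iz_i|u_i|^2$. If $y$ is $t$-sparse with $t<s$, then
\[
\ip{x-y}{P(x-y)}\ge-\frac{r\kappa\nu-\ip x{Px}}{s-t}.
\]
In particular, $\ip x{Px}\ge-r\kappa\nu/(s-1)$. For $s=\infty$ both right-hand
sides are read as $0$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:transfer}.\end{proof}

\subsection{Theoretical Guarantee for \textsc{MixGrad}}

The first lemma says that the algorithm reaches an approximately stationary
point. The second compares any such point with the optimum.

\begin{lemma}\label{lem:stat}
\textsc{MixGrad} stops after $O(n^3\kappa^{-3}\delta^{-2})$ iterations. Its output
$z$ lies in the base polytope, and $|u_i|\le3n\|b\|/\kappa$ for all $i$. Let
$x=z\circ u$, $\nu=\sum_iz_i|u_i|^2$ and $g=b-Px$. Then every $y$ with independent
support satisfies
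\begin{equation}\label{eq:stat}
2\ip gy-\mu\|y\|^2\le2\ip gx-\mu\nu+\delta\|b\|^2 .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:stat}.\end{proof}

\begin{lemma}\label{lem:frac}
In the notation of Lemma~\ref{lem:stat}, let $w=\ip x{Px}+\nu$. Then
$\kappa\nu\le w$, and
\[
\sigma\,\OPT\le2\ip bx-(2-\sigma)\bigl(1-\tfrac1k\bigr)w+\delta\|b\|^2 .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:frac}.\end{proof}

\subsection{Theoretical Guarantee for \textsc{FaceRound}}

\begin{lemma}\label{lem:round}
Given the output $(z,u)$ of \textsc{MixGrad} and $\tau\in[0,2]$,
\textsc{FaceRound} can be implemented in time polynomial in $n$, $1/\kappa$ and
$1/\delta$ so that it returns a base $S$ with
$\E f(S)\ge\Psi(z)-\delta\,\OPT$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:round}.\end{proof}

\begin{theorem}\label{thm:main}
\textbf{Guarantee for every matroid.} Fix $\gamma\in(0,1)$,
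$L\in\{1,2,\dots\}\cup\{\infty\}$ and $\epsilon\in(0,1)$. There is a randomized
polynomial-time algorithm that, on every instance of Problem 1 with
$\lmin(C,(L+1)k)\ge\gamma$, returns an independent set $S$ with
\[
\E f(S)\ge(\rho_L(\gamma)-\epsilon)\,\OPT .
\]
\end{theorem}
\begin{proof}
If $k<4/\epsilon$, try all independent sets. Otherwise run \textsc{MixGrad} with
$\delta=\epsilon/(6n)$, and then \textsc{FaceRound} with
$\tau=(2-\sigma)(k-1)/(k+1)$. We have $z^\top Qz=\ip x{Px}$, so
Lemma~\ref{lem:frac} gives
\[
\Psi(z)\ge2\tau\ip bx-\tau^2\bigl(1+\tfrac1k\bigr)w
=\tau\Bigl(2\ip bx-(2-\sigma)\bigl(1-\tfrac1k\bigr)w\Bigr)
\ge\tau\bigl(\sigma\,\OPT-\delta\|b\|^2\bigr).
\]
By~\eqref{eq:ident}, $\tau\sigma\ge(1-2/k)\rho_L(\gamma)$. Lemma~\ref{lem:round}
and $\|b\|^2\le n\,\OPT$ now yield
$\E f(S)\ge(\rho_L(\gamma)-2/k-3n\delta)\,\OPT\ge(\rho_L(\gamma)-\epsilon)\,\OPT$.
\end{proof}

We note three consequences.
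\begin{enumerate}
\item For $L=1$, the theorem uses the same hypothesis as the eigenvalue bound of
Das and Kempe. The ratio is $\gamma-O(\gamma^2)$ as $\gamma\to0$. It tends to $1$
as $\gamma\to1$, whereas their bound tends to $1-1/e$.
\item For $L=\infty$, the ratio is $\gamma=1-\kappa$. This has the same form as
the bound $1-\kappa^g$ of~\cite{bb}.
\item The value of $\gamma$ need not be known. Both algorithms halt whether or not
the hypothesis holds, and $\rho_L$ is uniformly continuous. So we can try a
constant-size grid of values and keep the best set.
\end{enumerate}
The guarantee is a strict improvement over the whole range of $\gamma$.

\begin{lemma}
For all $\gamma\in(0,1)$ and all $L$, we have
$\rho_L(\gamma)\ge\gamma-\gamma^2/(4L)>1-e^{-\gamma}$.
\end{lemma}
\begin{proof}
Since $\mu\ge1+\sqrt\kappa\ge2\sqrt\kappa$, we have $\kappa\sigma^2\le\gamma^2/4$.
On the other hand,
$1-e^{-\gamma}\le\gamma-\gamma^2/2+\gamma^3/6\le\gamma-\gamma^2/3$.
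\end{proof}

\section{Hardness}

We now show that the function $\rho_L$ belongs to the problem and not only to our
algorithm. The hypothesis rETH states that, for some $c>0$, no bounded-error
randomized algorithm decides 3-SAT on $N$ variables in time $O(2^{cN})$.

\begin{theorem}\label{thm:hard}
\textbf{Hardness under a cardinality constraint.} Assume rETH, and fix
$\gamma\in(0,1)$, $L\in\{1,2,\dots\}\cup\{\infty\}$ and $\epsilon>0$. No
randomized polynomial-time algorithm returns a feasible set $S$ with
$\E f(S)\ge(\rho_L(\gamma)+\epsilon)\OPT$ on all instances that have one target, a
cardinality constraint, and $\lmin(C,(L+1)k)\ge\gamma$.
\end{theorem}
\begin{proof}See Appendices~\ref{app:gadget} and~\ref{app:hard}.\end{proof}

The idea is as follows. We build a matrix whose quadratic form on sparse vectors
is essentially bounded below by that of
\[
I+\frac\alpha k\one\one^\top-\frac\beta k\one_O\one_O^\top,
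\]
with near equality at $\one_O$. The set $O$ encodes the unique solution of a
formula, and the last term is absent if there is no solution. The values in the
two cases are about $k/(1+\alpha-\beta)$ and $k/(1+\alpha)$. The term with
$\alpha$ makes all variables slightly redundant. When $L$ is finite, this lets the
hidden bonus $\beta$ exceed $\kappa$ without violating the eigenvalue bound, which
is why the threshold falls below $\gamma$.

\begin{corollary}
Under rETH, the approximation threshold of Problem 1 on instances with
$\lmin(C,(L+1)k)\ge\gamma$ is exactly $\rho_L(\gamma)$. This holds for cardinality
constraints and for general matroid constraints alike.
\end{corollary}

\section{Numerical Comparison}

Table~\ref{tab:num} evaluates the worst-case formulas for $L=1$. We report no
computational experiments.

\begin{table}[h]
\centering
\begin{tabular}{|l|ccccc|}\hline
$\gamma$ & 0.1 & 0.3 & 0.5 & 0.7 & 0.9\\\hline
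matroid, \cite{fu} & 0.016 & 0.106 & 0.240 & 0.397 & 0.556\\
cardinality, \cite{daskempe} & 0.095 & 0.259 & 0.393 & 0.503 & 0.593\\
threshold $\rho_1(\gamma)$, both constraints & 0.098 & 0.283 & 0.464 & 0.650 & 0.861\\\hline
\end{tabular}
\caption{Earlier guarantees and the threshold.}
\label{tab:num}
\end{table}

\appendix

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

If $s=\infty$, then $P\succeq0$ and both claims hold. Otherwise, draw an index $i$
with probability $z_i/r$. Let $\xi$ be the vector with $ru_i$ in position $i$ and
zeros elsewhere. Then $\E\xi=x$ and $\E\ip\xi{P\xi}=r\kappa\nu$. Let $\hat x$ be the
average of $s-t$ independent copies of $\xi$. The vector $\hat x-y$ is $s$-sparse,
so
\[
0\le\E\ip{\hat x-y}{P(\hat x-y)}
=\ip{x-y}{P(x-y)}+\frac{r\kappa\nu-\ip x{Px}}{s-t}.
\]
For the second claim, take $y=0$ and $t=0$, and rearrange. \qed

\section{Proof of Lemma~\ref{lem:stat}}\label{app:stat}

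Jensen's inequality gives $\|x\|^2\le\bar\nu$. Since $C\succeq0$ and
$\mu-\gamma\ge\kappa$,
\[
J\le2\|b\|\sqrt{\bar\nu}-\kappa\bar\nu\le\|b\|^2/\kappa .
\]
Initially $J=0$. Whenever $J\ge0$, the first inequality gives
$\|x\|\le\sqrt{\bar\nu}\le2\|b\|/\kappa$. The operator norm of $P$ is at most $n$,
so
\[
\|y'\|\le\|g\|\le3n\|b\|/\kappa,\qquad\|y'-x\|\le5n\|b\|/\kappa .
\]
An update is made only if $G>\delta\|b\|^2$, and it changes $J$ by
\[
\eta G-\eta^2\ip{y'-x}{P(y'-x)}
\ge\Bigl(\eta\delta-\frac{25n^3\eta^2}{\kappa^2}\Bigr)\|b\|^2
=\frac{\eta\delta}2\|b\|^2 .
\]
So $J$ stays nonnegative, and there are at most $2/(\kappa\eta\delta)$ updates.

The output $z$ is an average of bases. Each $u_i$ is an average of coordinates of
the vectors $y'$ and of $0$, which gives the bound on $|u_i|$. Since $y_i=0$ for
$i\notin B$, we have $\E y=z\circ u$, and Jensen's inequality gives
$\nu\le\bar\nu$. Finally, over vectors supported in a set $S$, the maximum of
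$2\ip gy-\mu\|y\|^2$ is $\|g_S\|^2/\mu$. Hence $y'$ maximizes this expression over
all vectors with independent support. The stopping rule and $\nu\le\bar\nu$ now
give~\eqref{eq:stat}. \qed

\section{Proof of Lemma~\ref{lem:frac}}\label{app:frac}

Write $p=\ip x{Px}$. Since $z\le\one$, we have $\|x\|^2\le\nu$. As $C\succeq0$, it
follows that $p\ge-\gamma\nu$, and so $w\ge\kappa\nu\ge0$. The second claim of
Lemma~\ref{lem:transfer}, with $r=k$ and $s-1\ge k$, gives $-p\le\kappa\nu\le w$.

Let $y^*$ be the optimal coefficient vector of an optimal set. The normal
equations give
\[
\OPT=\ip b{y^*}=\ip{y^*}{Cy^*}=\ip{y^*}{Py^*}+\gamma\|y^*\|^2 .
\]
Apply Lemma~\ref{lem:transfer} with $y=y^*$ and $r=t=k$. Using $-p\le w$, we get
\[
2\ip x{Py^*}\le p+\ip{y^*}{Py^*}+\frac{\kappa\nu}L+\frac wk .
\]
Now put $y=\sigma y^*$ in~\eqref{eq:stat}. Since $\mu\sigma=\gamma$, the left side
is
\[
2\sigma\,\OPT-2\sigma\ip x{Py^*}-\sigma\gamma\|y^*\|^2
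\ \ge\ \sigma\,\OPT-\sigma\Bigl(p+\frac{\kappa\nu}L+\frac wk\Bigr).
\]
The right side is $2\ip bx-2p-\mu\nu+\delta\|b\|^2$. Therefore
\[
\sigma\,\OPT\le2\ip bx-(2-\sigma)p-\Bigl(\mu-\frac{\sigma\kappa}L\Bigr)\nu
+\frac{\sigma w}k+\delta\|b\|^2 .
\]
By~\eqref{eq:ident}, the coefficients of $p$ and $\nu$ are equal. The lemma follows
because $\sigma\le2-\sigma$. \qed

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

We use three known results.
\begin{enumerate}
\item[(F1)] Every face of a matroid base polytope is the base polytope of a direct
sum $\mathcal M'$ of minors. If $\mathcal M'$ has connected components $V_c$ of
ranks $r_c$, then the affine hull of the face is given by the equations
$\sum_{i\in V_c}z_i=r_c$~\cite{fs}. The smallest face containing a point, and the
intersection of a line with a face, can be computed in polynomial time by
submodular minimization~\cite{gls}.
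\item[(F2)] For every matroid, the polynomial $\sum_B\prod_{i\in B}t_i$, summed over
the bases, is log-concave on the positive orthant~\cite{aov}.
\item[(F3)] For every matroid, $\pi_\theta$ can be sampled to within total variation
distance $\xi$ in time polynomial in $n$, $\|\theta\|_\infty$ and
$\log(1/\xi)$~\cite{alov}.
\end{enumerate}

\paragraph{The loop.}
If $e^\top Qe<0$, then $\Psi$ is convex along $e$, so the move does not decrease
$\Psi$. Each move lowers the dimension of the smallest face containing $z$, so
there are at most $n$ moves. Let $\mathcal M'$, $V_c$ and $r_c$ describe the final
face. By the stopping rule, $Q$ is positive semidefinite on
\[
E=\Bigl\{e\in\R^V:\ \sum_{i\in V_c}e_i=0\text{ for all }c\Bigr\}.
\]

\paragraph{The value of a sample.}
Fix any $\theta$, and let $S\sim\pi_\theta$ be a random base of $\mathcal M'$. Let
$z'$ and $\Sigma$ be the mean and the covariance matrix of $\one_S$. Put
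$\Delta=\diag(z')$ and $\nu'=\sum_iz'_i|u_i|^2$. We claim that
\begin{equation}\label{eq:sample}
\E f(S)\ge\Psi(z').
\end{equation}
Take the Hessian of the logarithm of the polynomial in (F2) at $t_i=e^{\theta_i}$,
and multiply it on both sides by $\diag(t)$. The result is $\Sigma-\Delta$. Hence
$\Sigma\preceq\Delta$.

Let $z'_c$ be $z'$ restricted to $V_c$. With sums taken over the components of
positive rank, define $\Pi=I-\sum_cz'_c\one_{V_c}^\top/r_c$. This matrix fixes $E$
pointwise, and it maps every vector that vanishes on the loops of $\mathcal M'$
into $E$. The range of $\Sigma$ lies in $E$, and the rows of $\Delta-\Sigma$ indexed
by loops are zero. So
\[
\Pi(\Delta-\Sigma)\Pi^\top=\Delta-\sum_c\frac{z'_c{z'_c}^{\top}}{r_c}-\Sigma
\]
is positive semidefinite with range in $E$. Its trace inner product with $Q$ is
therefore nonnegative. This gives
\[
\operatorname{tr}(Q\Sigma)\le\kappa\nu'-\sum_c\frac{{z'_c}^{\top}Qz'_c}{r_c}
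\le\kappa\nu'+\frac{\kappa\nu'}{s-1}\le\kappa\nu'\Bigl(1+\frac1k\Bigr),
\]
where the middle step applies the second claim of Lemma~\ref{lem:transfer} to each
$z'_c$, whose sum is $r_c$. Consequently
\[
\E\ip{u_S}{Cu_S}={z'}^{\top}Qz'+\operatorname{tr}(Q\Sigma)+\gamma\nu'
\le{z'}^{\top}Qz'+\Bigl(1+\frac\kappa k\Bigr)\nu' .
\]
Since $f(S)\ge\ell(\tau u_S)$, this proves~\eqref{eq:sample}.

\paragraph{Finding $\theta$.}
Let $z$ be the point reached by the loop, and let
\[
Z(\theta)=\log\sum_B\exp\Bigl(\sum_{i\in B}\theta_i\Bigr)-\theta^\top z,
\]
where $B$ ranges over the bases of $\mathcal M'$. We have $Z(0)\le n$, and $Z\ge0$
because $z$ is an average of these bases. The gradient of $Z$ is $z'-z$, and its
Hessian is $\Sigma\preceq I$.

Fix an accuracy $\xi$ and start at $\theta=0$. Using (F3), compute an estimate
$\hat g$ of the gradient with Euclidean error at most $\xi/4$. Stop if
$\|\hat g\|\le\xi$, and otherwise replace $\theta$ by $\theta-\hat g$. Each step
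lowers $Z$ by at least $\|\hat g\|^2/2-\xi\|\hat g\|/4\ge\xi^2/4$. So we stop within
$4n/\xi^2$ steps, with $\|z'-z\|\le2\xi$ and with $\|\theta\|_\infty$ polynomially
bounded. By Hoeffding's inequality, polynomially many samples make all the
estimates accurate with probability at least $1-\xi$. If the step limit is
exceeded, we return any base.

By the bound on $|u_i|$ and $\|b\|^2\le n\,\OPT$, the function $\Psi$ is Lipschitz on
$[0,1]^V$ with constant $\mathrm{poly}(n,1/\kappa)\,\OPT$. Since $0\le f(S)\le\OPT$,
estimation failure and the error of the final sample together cost at most
$2\xi\,\OPT$. Taking $\xi=\delta/\mathrm{poly}(n,1/\kappa)$ completes the proof. \qed

\section{Hiding a Sparse Vector in a Subspace}\label{app:gadget}

In this appendix and the next, $\gamma,\kappa,\sigma,L$ keep their meanings and
the auxiliary notation is new.

Fix an integer $D\ge3$ and $\eta\in(0,1/11]$, and put $r=\lceil9D/\eta^3\rceil$. Let
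$\varphi$ be a 3-CNF formula on $N$ variables with at most one satisfying
assignment, where $N$ is large in terms of $D$ and $\eta$. Let $\F$ be the field of
size $q=2^{\lceil N/D^2\rceil}$. Choose distinct $\xi_1,\dots,\xi_D\in\F$ and a set
$A\subseteq\F$ of size $r$. All polynomials below have degree less than $D$ in each
variable.

Add variables that are forced to be false until there are $D^2\log_2q$ variables,
and split them into $D$ equal blocks. Identify the assignments of a block with the
polynomials in $\F[Y]$. By interpolation, the assignments of $\varphi$ correspond
bijectively to the polynomials $\Phi\in\F[X,Y]$, where block $j$ is
$\Phi(\xi_j,\cdot)$.

\paragraph{Views and labels.}
\begin{itemize}
\item For each $t\in\F$ there is a \emph{column view}. Its labels are the polynomials
$g\in\F[X]$.
\item For each $a\in A$ and each $T\subseteq\{1,\dots,D\}$ with $|T|\le3$, there is a
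\emph{row view} $(T,a)$. Its labels are the tuples $h=((h_j)_{j\in T},h_0)$ of
polynomials in $\F[Y]$ such that $(h_j)_{j\in T}$ satisfies every clause whose
variables all lie in the blocks of $T$.
\end{itemize}
The column views form one \emph{type}, and the row views form one type for each $T$.
The number $M$ of types depends only on $D$. The views $(\emptyset,a)$ are called
\emph{main}. Let $\Omega$ be the set of all pairs (view, label), so that
$|\Omega|\le Mq^{4D+1}$. For $x\in\R^\Omega$, write $x^t$ and $x_{T,a}$ for the parts
of $x$ that belong to these views, and write $x_a=x_{\emptyset,a}$. We set
$x_{T,a}(h)=0$ if the tuple $h$ is not a label.

Let $W$ be the subspace of all $x\in\R^\Omega$ such that, for all $T,a,t$ and all
$\omega\in\F^{|T|+1}$,
\begin{equation}\label{eq:W}
\sum_{h:\ h(t)=\omega}x_{T,a}(h)
=\sum_{g:\ ((g(\xi_j))_{j\in T},\,g(a))=\omega}x^t(g).
\end{equation}
A polynomial $\Phi$ induces $\Phi^t=\Phi(\cdot,t)$, $\Phi_a=\Phi(a,\cdot)$ and
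$\Phi_{T,a}=((\Phi(\xi_j,\cdot))_{j\in T},\Phi_a)$. If $\varphi$ has a satisfying
assignment $\Phi^*$, then it induces one label in each view, and the indicator vector
$x^*$ of these labels lies in $W$.

With $a\in A$ and $t\in\F$ uniformly random, define
\[
c(x)=\E_t\|x^t\|_1+\sum_T\E_a\|x_{T,a}\|_1,\qquad
R(x)=\E_a\|x_a\|_2^2,\qquad
\Lambda(x)=\E_a\,x_a(\Phi^*_a).
\]
If $\varphi$ is unsatisfiable, we put $\Lambda=0$.

\begin{lemma}\label{lem:gadget}
Every $x\in W$ satisfies $R(x)-\Lambda(x)^2\le11\eta\,c(x)^2$.
\end{lemma}

\begin{proof}
Scale $x$ so that $c(x)=1$, and put $e=D/r\le\eta^3/9$.

\textbf{First}, we show that every $\Phi$ has nearly the same weight in most views.
Take $\omega=\Phi_{T,a}(t)$ in~\eqref{eq:W}. The left side contains the term
$x_{T,a}(\Phi_{T,a})$, and the right side contains the term $x^t(\Phi^t)$. Any other row
label occurs on the left for fewer than $D$ values of $t$. Any other column label
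occurs on the right for fewer than $D$ values of $a$. Since $r\le q$, for every $T$ we
get
\[
\E_{a,t}\bigl|x_{T,a}(\Phi_{T,a})-x^t(\Phi^t)\bigr|
\le e\bigl(\E_a\|x_{T,a}\|_1+\E_t\|x^t\|_1\bigr)\le e .
\]
Taking $T=\emptyset$ and using the triangle inequality gives
\begin{equation}\label{eq:const}
\E_{a,a'}\bigl|x_a(\Phi_a)-x_{a'}(\Phi_{a'})\bigr|\le2e .
\end{equation}
If $\Phi$ violates a clause, choose $T$ to contain the blocks of that clause. Then
$x_{T,a}(\Phi_{T,a})=0$ for all $a$, so $\E_t|x^t(\Phi^t)|\le e$. Using $T=\emptyset$
again, we conclude that
\begin{equation}\label{eq:viol}
\E_a|x_a(\Phi_a)|\le2e\qquad\text{whenever $\Phi$ does not satisfy $\varphi$.}
\end{equation}

\textbf{Second}, we bound the large entries. Call a pair $(a,h)$ \emph{heavy} if
$|x_a(h)|\ge\eta$. Since $\sum_a\|x_a\|_1\le r$, there are at most $r/\eta$ heavy pairs.
Call $t$ \emph{good} if $\|x^t\|_1\le2$ and every heavy pair $(a,h)$ satisfies
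\[
\sum_{h'\ne h:\ h'(t)=h(t)}|x_a(h')|\le\eta/r .
\]
Each of these sums has mean at most $Dr/q$ over $t$. By Markov's inequality, the
fraction of $t$ that are not good is at most $1/2+Dr^3/(\eta^2q)$. As $q$ is large, at
least $q/3$ values of $t$ are good. For a good $t$ and a heavy pair $(a,h)$,
equation~\eqref{eq:W} gives
\begin{equation}\label{eq:heavy}
\sum_{g:\ g(a)=h(t)}|x^t(g)|\ge|x_a(h)|-\eta/r\ge\eta/2 .
\end{equation}
Distinct heavy labels of the same $a$ take distinct values at a good $t$. Summing the
first inequality in~\eqref{eq:heavy} over them shows that, for every $a$,
\begin{equation}\label{eq:three}
\sum_{h:\ (a,h)\text{ heavy}}|x_a(h)|\le2+\frac r\eta\cdot\frac\eta r=3 .
\end{equation}

\textbf{Third}, we decode. Let $A'$ be the set of $a$ that have a heavy label
$h_a\neq\Phi^*_a$. If $\varphi$ is unsatisfiable, any heavy label qualifies. We claim that
$|A'|<\eta r$. Suppose not, and fix a good $t$. Sum~\eqref{eq:heavy} over the pairs
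$(a,h_a)$ with $a\in A'$, and recall that $\|x^t\|_1\le2$. Some polynomial $g_t$ must then
satisfy $g_t(a)=h_a(t)$ for at least $\eta|A'|/4\ge\eta^2r/4\ge D$ values $a\in A'$.

There are at most $2^r$ subsets of $A'$. So one and the same set $A''$ of such values,
with $|A''|\ge\eta^2r/4$, occurs for at least $q/(3\cdot2^r)\ge D$ good $t$. Choose $D$
elements of $A''$, and let $\Phi$ be the polynomial with $\Phi_a=h_a$ on them. For each of
the $t$ just found, $\Phi^t$ and $g_t$ agree at $D$ points, so they are equal. Hence, for
every $a\in A''$, the polynomials $\Phi_a$ and $h_a$ agree at $D$ points, so they are equal
too. It follows that $\E_a|x_a(\Phi_a)|\ge\eta^3/4>2e$. By~\eqref{eq:viol}, $\Phi$ satisfies
$\varphi$, and so $\Phi=\Phi^*$. This contradicts the choice of the labels $h_a$.

\textbf{Finally}, we have
\[
R(x)-\Lambda(x)^2=\E_a\sum_{h\ne\Phi^*_a}x_a(h)^2
+\operatorname{Var}_a\bigl(x_a(\Phi^*_a)\bigr).
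\]
If $\varphi$ is unsatisfiable, the sum runs over all $h$ and the variance is absent. The
labels that are not heavy contribute at most $\eta\,\E_a\|x_a\|_1\le\eta$ to the first term.
The heavy ones contribute at most $9|A'|/r\le9\eta$, by~\eqref{eq:three}. Every entry of every
$x_a$ is at most $3$ in absolute value. So~\eqref{eq:const} bounds the variance by
$\frac12\cdot6\cdot2e\le\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use the following theorem of Calabro et al.~\cite{cikp}. Suppose that, for every
$c>0$, the 3-CNF formulas with at most one satisfying assignment can be decided in
randomized time $O(2^{cN})$. Then the same holds for all 3-CNF formulas, so rETH fails.

\paragraph{Parameters.}
Put
\[
\alpha=\frac{\kappa\sigma}{L(1-\sigma)},\qquad\beta=\kappa\Bigl(1+\frac\sigma L\Bigr),
\]
so that $\beta\le\kappa(1+\gamma)<1$. By~\eqref{eq:ident},
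$(1-\sigma)^2(1+\alpha)=\beta$. Therefore
\begin{equation}\label{eq:ab}
\frac{1+\alpha-\beta}{1+\alpha}=\rho_L(\gamma),
\qquad\text{and, for finite $L$,}\quad
\beta=\kappa+\frac{\kappa}{L+\kappa/\alpha}.
\end{equation}
Let $\bar L=L$ if $L$ is finite, and $\bar L=1$ otherwise. Let $\zeta$ be the reciprocal of
a large integer that depends only on $\gamma,L,\epsilon$. The constants in $O(\zeta)$ below
depend only on $\gamma$ and $L$. Given $D$ and $\varphi$, apply the construction of
Appendix~\ref{app:gadget} with $\eta=\zeta^3/(44(\bar L+1)M^2)$.

\paragraph{The variables.}
Let $K$ be a multiple of $Mrq/\zeta$, to be fixed shortly. Replace each pair in $\Omega$ by a
\emph{cluster} of regression variables. The clusters of main views have size $K/r$, and their
variables are called main. For any other type, with $n'$ views, the clusters have size
$\zeta K/(Mn')$. Let $k$ be the total size of one cluster from each view. Then
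$K\le k\le(1+\zeta)K$.

For $v\in\R^V$, let $x\in\R^\Omega$ be its vector of cluster averages, and let
$m=\frac1K\sum_{i\text{ main}}v_i$. Let $\Pi$ be the orthogonal projection onto $W^\perp$.
Define the quadratic form
\[
H(v)=\|v\|^2+K\bigl(\alpha m^2-\beta R(x)+8|\Omega|\,\|\Pi x\|^2\bigr).
\]
By Cauchy--Schwarz within each cluster, $KR(x)\le\|v\|^2$. Hence
\begin{equation}\label{eq:global}
H(v)\ge(1-\beta)\|v\|^2\qquad\text{for all }v .
\end{equation}
If $v$ is a standard basis vector, then $m\le1/K$, and $x$ has a single nonzero entry, which is
at most $Mq/(\zeta K)$. So we can take $K=O(|\Omega|q^2)$, with a constant independent of $N$,
such that every diagonal entry $H_{ii}$ is within $\zeta$ of $1$.

\paragraph{The form on sparse vectors.}
The quadratic form $R'=R-\Lambda^2$ satisfies $0\le R'(x)\le\|x\|^2$, so $\sqrt{R'}$ is a
seminorm. Apply Lemma~\ref{lem:gadget} to $x-\Pi x\in W$, and use
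$c(\Pi x)\le\sqrt{|\Omega|}\,\|\Pi x\|$. This gives
\[
\sqrt{R'(x)}\le\sqrt{11\eta}\;c(x)+2\sqrt{|\Omega|}\,\|\Pi x\|,
\qquad\text{so}\qquad
R'(x)\le22\eta\,c(x)^2+8|\Omega|\,\|\Pi x\|^2 .
\]
Now let $v$ be $(\bar L+1)k$-sparse. The cluster sizes give $c(x)\le M\|v\|_1/(\zeta K)$, and so
$Kc(x)^2\le2(\bar L+1)M^2\|v\|^2/\zeta^2$. By the choice of $\eta$, and since $\beta\le1$,
\begin{equation}\label{eq:star}
H(v)\ge(1-\zeta)\|v\|^2+K\bigl(\alpha m^2-\beta\Lambda(x)^2\bigr).
\end{equation}

\paragraph{The eigenvalue bound.}
We claim that every $(L+1)k$-sparse $v$ satisfies
\begin{equation}\label{eq:eig}
H(v)\ge\bigl(\gamma-(\bar L+2)\zeta\bigr)\|v\|^2 .
\end{equation}
For $L=\infty$ this follows from~\eqref{eq:global}. Let $L$ be finite, and write
$\Lambda=\Lambda(x)$. If $\Lambda=0$, the claim follows from~\eqref{eq:star}.

Otherwise $\varphi$ is satisfiable. Let $O_0$ be the union of the main clusters selected by
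$x^*$. Then $|O_0|=K$ and $\Lambda=\frac1K\sum_{i\in O_0}v_i$. Say that $v$ has $\vartheta K$
nonzero entries in $O_0$, where $0<\vartheta\le1$. Let $v'$ be the restriction of $v$ to the
other main variables. It has at most $(L'+1-\vartheta)K$ nonzero entries, where
$L'=L+(L+1)\zeta$. By Cauchy--Schwarz,
\[
\Lambda^2\le\frac{\vartheta\|v_{O_0}\|^2}K,\qquad
(m-\Lambda)^2\le\frac{(L'+1-\vartheta)\|v'\|^2}K .
\]
Writing $\Lambda=m-(m-\Lambda)$ and using Cauchy--Schwarz once more, we get
\[
\Lambda^2\le\Bigl(\frac1\alpha+\frac{L'+1-\vartheta}\kappa\Bigr)
\Bigl(\alpha m^2+\frac{\kappa\|v'\|^2}K\Bigr).
\]
Together, these inequalities give
\[
\frac{\kappa\|v\|^2}K+\alpha m^2
\ge\kappa\Lambda^2\Bigl(\frac1\vartheta+\frac1{L'+1-\vartheta+\kappa/\alpha}\Bigr).
\]
Since $L'\ge1$, the first denominator is smaller than the second for all $\vartheta\in(0,1]$.
The bracket is therefore decreasing in $\vartheta$, and it is smallest at $\vartheta=1$.
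By~\eqref{eq:ab}, the right side is thus at least $(\beta-(L'-L))\Lambda^2$. Since
$K\Lambda^2\le\|v\|^2$, we obtain
\[
K(\alpha m^2-\beta\Lambda^2)\ge-\bigl(\kappa+(L+1)\zeta\bigr)\|v\|^2 .
\]
With~\eqref{eq:star}, this proves~\eqref{eq:eig}.

\paragraph{The instance.}
Put $\zeta'=(\bar L+3)\zeta/\kappa$. Identify $H$ with its symmetric matrix, and define
\[
C=\frac{H+\diag(1+\zeta'-H_{ii})}{1+\zeta'} .
\]
The added diagonal entries lie in $[\zeta'-\zeta,\zeta'+\zeta]$. So $C$ is positive definite with
unit diagonal, and
\[
\frac{H(v)}{1+\zeta'}\le\ip v{Cv}\le H(v)+O(\zeta)\|v\|^2 .
\]
By~\eqref{eq:eig},
\[
\lmin(C,(L+1)k)\ge\frac{\gamma-(\bar L+3)\zeta+\zeta'}{1+\zeta'}=\gamma .
\]
To make the entries rational, we round $\alpha$ and $\zeta'$ up and $\beta$ down, each by at most
$\zeta$, when we define $H$ and $C$. This preserves the lower bounds on $H$ and on the eigenvalue,
and it changes the values below by a factor $1+O(\zeta)$.

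Let $b$ be the indicator vector of the main variables, so that $\ip bv=Km$. Scaling $b$ so that
$\ip b{C^{-1}b}\le1$ makes it the covariance vector of a target of unit variance. This affects no
ratio, so we ignore it. Recall that $f(S)$ is the maximum of $\ip bv^2/\ip v{Cv}$ over nonzero $v$
supported in $S$.

\paragraph{The gap.}
Suppose that $\varphi$ is satisfiable, and let $O$ be the union of all the clusters selected by
$x^*$. Then $|O|=k$. For $v=\one_O$ we have $x=x^*\in W$ and $m=R(x)=1$, so
$H(v)=k+K(\alpha-\beta)$. Hence
\[
\OPT\ge(1-O(\zeta))\frac{K}{1+\alpha-\beta}.
\]
Suppose instead that $\varphi$ is unsatisfiable, so that $\Lambda=0$. Every $k$-sparse $v$ has
$\|v\|^2\ge K^2m^2/k\ge Km^2/(1+\zeta)$. So~\eqref{eq:star} gives
\[
\OPT\le U:=(1+O(\zeta))\frac K{1+\alpha}.
\]
By~\eqref{eq:ab}, for small enough $\zeta$ we have $U<(\rho_L(\gamma)+\epsilon/2)\OPT$ in the
satisfiable case.

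An algorithm with expected ratio $\rho_L(\gamma)+\epsilon$ therefore returns a set of value greater
than $U$ with probability at least $\epsilon/2$ if $\varphi$ is satisfiable. It never does so if
$\varphi$ is unsatisfiable. Thus $O(1/\epsilon)$ runs decide $\varphi$ with bounded error.

The instance has at most $|\Omega|K=O(q^{8D+4})=2^{O(N/D)}$ variables, where the constant in the
exponent is absolute. It can be built in time $2^{O(N/D)}$ by linear algebra. A polynomial-time
algorithm would therefore decide $\varphi$ in time $2^{O(N/D)}$, with a constant in the exponent
that does not depend on $D$. Since $D$ is arbitrary, this contradicts rETH. \qed

\end{document}
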